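\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\cmax}{\mathrm{C}^*_{\max}}
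\newcommand{\PF}{(\mathcal{F})}
\newcommand{\eps}{\varepsilon}
\newcommand{\vu}{\mathsf{u}}
\newcommand{\vp}{\mathsf{p}}
\newcommand{\vq}{\mathsf{q}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\vm}{\mathsf{m}}

\begin{document}

\title[Finite-dimensional quotients and semigroup coactions]{Finite-dimensional quotients, maximal $\rC^*$-covers and semigroup coactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the operator algebras whose maximal $\rC^*$-cover is residually finite-dimensional by a distance formula involving only the algebra and its finite-dimensional quotients. A one-sided version of the formula decides when all representations are strong limits of finite-dimensional ones. We use this to extend the coaction theorem of Clou\^atre and Dor-On from monoids admitting a character to monoids that map finite-to-one into a weakly amenable group with constant one. We then show that the theorem is false for general monoids with the finite divisor property, even for the reduced algebra of a finitely generated submonoid of a group. We also prove that every multiplier algebra, and $H^\infty$ of every domain, has a residually finite-dimensional maximal $\rC^*$-cover.
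\end{abstract}

\maketitle

\section{Introduction}

An operator algebra $\A$ is \emph{residually finite-dimensional} (RFD) if its finite-dimensional representations determine all of its matrix norms. Here representations are completely contractive homomorphisms. For $\rC^*$-algebras, Exel and Loring \cite{EL} proved that this forces every representation to be a limit of finite-dimensional ones. In the non-selfadjoint setting, the outcome depends on the topology in which the limit is taken.

Following Clou\^atre and Dor-On \cite{CD}, consider a representation $\pi$ of $\A$ on $\fH$, and a net $(\pi_\lambda)$ of representations on $\fH$ with each $\rC^*(\pi_\lambda(\A))\fH$ finite-dimensional. The net is a \emph{finite-dimensional approximation} for $\pi$ if it converges to $\pi$ pointwise in the SOT, and a \emph{finite-dimensional $*$-approximation} if the adjoints do. It is an \emph{Exel--Loring approximation} if it is both. By \cite[Theorem 3.3]{CD}, the maximal $\rC^*$-cover $\cmax(\A)$ is RFD exactly when all representations have Exel--Loring approximations. If they all have finite-dimensional approximations, then $\A$ is said to have \emph{property $\PF$}.

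Questions 1 and 2 of \cite{CD} ask which RFD algebras have an RFD maximal cover, and which have property $\PF$. The first question goes back to Clou\^atre and Ramsey \cite{CR}, and was also studied by Thompson \cite{Tho}. Hartz \cite{Har} showed that approximation in the WOT is always possible for an RFD algebra, and gave an RFD algebra without property $\PF$. Our first result answers both questions without reference to infinite-dimensional representations.

For a unital operator algebra $\B$ and $x,a,b\in\bM_n(\B)$, put
\[
d_\B(x;a,b)=\inf\{\|x-ca-bd\|:c,d\in\bM_n(\B)\}.
\]
For a unital RFD operator algebra $\A$, let $\tA=\prod_\J\A/\J$, where $\J$ runs over the proper closed ideals of finite codimension. We view $\A$ as a subalgebra of $\tA$. Thus $d_{\tA}$ measures how well the equation $x=ca+bd$ can be solved in all finite-dimensional quotients, with a common bound on $c$ and $d$.

\begin{theorem}\label{T:A}
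Let $\A$ be a unital RFD operator algebra.
\begin{enumerate}[{\rm (i)}]
\item $\cmax(\A)$ is RFD if and only if $d_\A(x;a,b)=d_{\tA}(x;a,b)$ for all $n$ and all $x,a,b\in\bM_n(\A)$. It suffices to test $x=1$.
\item $\A$ has property $\PF$ if and only if $d_\A(x;a,0)=d_{\tA}(x;a,0)$ for all $n$ and all $x,a\in\bM_n(\A)$.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{S:char}. It rests on a corona-type theorem from Section \ref{S:corona}, whose bounds do not depend on the algebra. The two conditions are different: in Example \ref{E:F}, every representation has both a finite-dimensional approximation and a finite-dimensional $*$-approximation, yet the maximal cover is not RFD.

In Section \ref{S:coactions} we turn to coactions. Let $P$ be a cancellative monoid with the \emph{finite divisor property} (FDP), meaning that each element is a product of two elements in only finitely many ways. Let $\A_r(P)$ be the closed algebra generated by the left regular representation $\lambda$. The main tool of \cite{CD} for producing RFD maximal covers is \cite[Theorem 1.3]{CD}. It states that $\cmax(\A)$ is RFD if $\A$ is separable and has an RFD coaction of $P$, provided that $P$ is countable and that $\A_r(P)$ has a character sending each $\lambda_p$ to $1$. Katsoulis \cite{Kat} characterized the submonoids of groups with such a character, and removed the independence assumptions from the applications to $\A_r(P)$. These results all pass through a left reversible monoid inside an amenable group. We need neither reversibility nor amenability.

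\begin{theorem}\label{T:B}
Let $P$ be a cancellative monoid with FDP that admits a finite-to-one homomorphism into a group which is weakly amenable with constant $1$. Then $\cmax(\A_r(P))$ is RFD, and so is $\cmax(\A)$ for every operator algebra $\A$ with an RFD coaction of $P$.
\end{theorem}

The hypothesis holds whenever the character exists, and also for submonoids with FDP of arbitrary amenable or free groups. One would like to drop it altogether, since $\A_r(P)$ is RFD for every $P$ with FDP \cite[Proposition 4.1]{CD}. In Section \ref{S:examples} we show that this cannot be done.

\begin{theorem}\label{T:C}
There is a finitely generated submonoid $P$ of a group such that $P$ has FDP and $\A_r(P)$ has an RFD coaction of $P$, but $\cmax(\A_r(P))$ is not RFD.
\end{theorem}

Finally, the function algebras treated in \cite[Theorem 1.5]{CD} must have circular symmetry and a dense set of polynomials. The next result needs neither.

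\begin{theorem}\label{T:D}
Let $\A$ be a unital weak-$*$ closed operator algebra whose weak-$*$ closed ideals of finite codimension intersect trivially. Then $\cmax(\A)$ is RFD.
\end{theorem}

It applies to all multiplier algebras and to $H^\infty(\Omega)$ for every open $\Omega\subset\bC^n$. We also cover the algebra $\mathrm{A}(\Omega)$ of any bounded convex domain.

\section{A corona theorem for the maximal $\rC^*$-cover}\label{S:corona}

In this section, we relate the invertibility of $a^*a+bb^*$ in $\cmax(\B)$ to the equation $ca+bd=1$ in $\B$.

\subsection{Background}
Operator algebras and their representations are unital, except in Subsection \ref{SS:coactions} and for the terms of approximating nets. Nothing is lost, since a representation of a unital algebra is the direct sum of a unital one and zero. Products are $\ell^\infty$-products. We refer to \cite{BLM} for general theory, including the fact that quotients by closed ideals are operator algebras.

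We regard $\B$ as a subalgebra of $\cmax(\B)$, and identify representations of $\B$ with $*$-representations of $\cmax(\B)$. Maps are applied entrywise to matrices without change of notation. Up to unitary equivalence, all representations of $\bM_n(\B)$ arise in this way, so $\cmax(\bM_n(\B))=\bM_n(\cmax(\B))$. We use the following results.
\begin{itemize}
\item A finite-dimensional operator algebra has an RFD maximal cover \cite[Theorem 5.1]{CR}.
\item Every representation dilates to an \emph{extremal} one, that is, one whose space is reducing in each of its dilations \cite{DM}.
\item A self-adjoint element of a unital $\rC^*$-algebra is non-invertible if and only if it has a non-zero kernel in some unital $*$-representation.
\end{itemize}

A \emph{realization} of a functional $\omega\in\B^*$ is a triple $(\sigma,\xi,\eta)$, with $\sigma$ a representation, such that $\omega(y)=\langle\sigma(y)\xi,\eta\rangle$ for $y\in\B$. Extending $\omega$ to $\cmax(\B)$ shows that there is one with $\|\xi\|^2=\|\eta\|^2=\|\omega\|$. Suppose that $\fN$ is invariant for $\sigma$ and orthogonal to $\eta$, and let $Q$ be the projection onto $\fN^\perp$. Then the compression $\sigma'$ of $\sigma$ to $\fN^\perp$ satisfies $\sigma'(y)Q=Q\sigma(y)$, so $(\sigma',Q\xi,\eta)$ is again a realization of $\omega$. We call this \emph{factoring out} $\fN$.

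\begin{lemma}\label{L:dist}
For $x,a,b\in\B$ we have
\[
d_\B(x;a,b)=\max|\langle\sigma(x)\xi,\eta\rangle|,
\]
where $\sigma$ runs over representations and $\xi,\eta$ over vectors of norm at most $1$ with $\sigma(a)\xi=0=\sigma(b)^*\eta$. In particular, $d_\B(1;a,b)<1$ if and only if $a^*a+bb^*$ is invertible in $\cmax(\B)$.
\end{lemma}
\begin{proof}
Each such triple defines a contractive functional annihilating $\B a+b\B$, which gives one inequality. Conversely, choose a contractive functional $\omega$ that annihilates $\B a+b\B$ and satisfies $\omega(x)=d_\B(x;a,b)$. Take a realization $(\sigma,\xi,\eta)$ with $\|\xi\|,\|\eta\|\le1$. Restricting to $\overline{\sigma(\B)\xi}$ and projecting $\eta$ onto this space, we may assume that $\xi$ is cyclic. The invariant subspace $\overline{\sigma(\B a)\xi}$ is orthogonal to $\eta$. After factoring it out, $\xi$ is still cyclic and $\sigma(a)\xi=0$. Also $\langle\sigma(y)\xi,\sigma(b)^*\eta\rangle=\omega(by)=0$ for all $y$, so $\sigma(b)^*\eta=0$.

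For $x=1$, the maximum equals $1$ exactly when $\sigma(a)$ and $\sigma(b)^*$ have a common non-zero null vector for some $\sigma$. This gives the last statement.
\end{proof}

Elements of the form $a^*a+bb^*$ detect all ideals of the maximal cover. The proof is a linearization argument in the spirit of \cite{HT}.

\begin{lemma}\label{L:linear}
Let $\rho:\cmax(\B)\to\mathfrak C$ be a unital $*$-homomorphism that is not injective. Then there are $n$ and $a,b\in\bM_n(\B)$ such that $a^*a+bb^*$ is not invertible, while $\rho(a^*a+bb^*)$ is.
\end{lemma}
\begin{proof}
Since $\rho$ is not isometric, there is a linear combination $s$ of words in elements of $\B$ and their adjoints with $\|\rho(s)\|<\|s\|=1$. Then $t=1-s^*s$ is not invertible, while $\rho(t)$ is. Write $t=\sum_{k=1}^n\alpha_kw_k$ with $\alpha_k\in\bC$, where $w_1=1$ and each later word $w_k$ equals $y_kw_{l}$ or $y_k^*w_{l}$ for some $y_k\in\B$ and $l=l(k)<k$.

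Given a representation $\sigma$ on $\fH$, consider the following $n$ equations for $h\in\fH^n$. For $k\ge2$ we require $h_k=\sigma(y_k)h_{l(k)}$ or $h_k=\sigma(y_k)^*h_{l(k)}$, according to the form of $w_k$. We also require $\sum_k\alpha_kh_k=0$. The solutions are exactly the vectors $(\sigma(w_k)h_1)_k$ with $\sigma(t)h_1=0$.

Use the equations without adjoints as the rows of $a$ and the others as the rows of $b^*$, padding with zero rows. The system becomes $\sigma(a)h=0=\sigma(b)^*h$. Hence $\sigma(a^*a+bb^*)$ has a non-zero kernel if and only if $\sigma(t)$ does. Apply this to all $\sigma$, and then to those coming from $*$-representations of $\mathfrak C$.
\end{proof}

\subsection{Approximate null vectors}
We need a quantitative form of Lemma \ref{L:dist}. It is not hard to find one realization adapted to $a$ and another adapted to $b$. We merge them by means of the geometric mean of Pusz--Woronowicz and Ando \cite{PW,Ando}, of which we use only the following property. If $R_1,R_2$ are commuting positive operators and $X=X^*$, then
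\begin{equation}\label{Eq:mean}
\begin{bmatrix}R_1&X\\X&R_2\end{bmatrix}\ge0\quad\Longrightarrow\quad X\le(R_1R_2)^{1/2}.
\end{equation}
Indeed, after adding $\eps I$ we may assume that $R_2$ is invertible. Then $XR_2^{-1}X\le R_1$, so that $(R_2^{-1/2}XR_2^{-1/2})^2\le R_1R_2^{-1}$, and the square root is operator monotone. Note also that the matrix in \eqref{Eq:mean} is positive when $X=(R_1R_2)^{1/2}$.

\begin{proposition}\label{P:real}
Let $a,b\in\B$ be contractions, let $\delta>0$ and put $\kappa=1+\delta$. Let $\omega$ be a contractive functional such that $|\omega(ya)|\le\delta^2\|y\|$ and $|\omega(by)|\le\delta^2\|y\|$ for all $y\in\B$. Then $\omega$ has a realization $(\sigma,\xi,\eta)$ with
\[
\|\xi\|^2,\ \|\eta\|^2\le\kappa\qquad\text{and}\qquad\|\sigma(a)\xi\|^2,\ \|\sigma(b)^*\eta\|^2\le\delta\kappa.
\]
\end{proposition}
\begin{proof}
We may assume that $\omega\ne0$. The functional $[y_1\ \,y_2]\mapsto\omega(y_1)+\delta^{-1}\omega(y_2a)$ on the first row of $\bM_2(\B)$ has norm at most $\kappa$. Extend it to $\bM_2(\B)$ and realize it. We get a representation $\pi$ and vectors $f,g,h$ of norm at most $\sqrt\kappa$ with
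\[
\omega(y)=\langle\pi(y)f,h\rangle,\qquad\omega(ya)=\delta\langle\pi(y)g,h\rangle,\qquad y\in\B.
\]
The invariant subspace generated by $\pi(a)f-\delta g$ is orthogonal to $h$. Factoring it out gives a realization $(\sigma_1,\xi_1,\eta_1)$ of $\omega$ with $\|\sigma_1(a)\xi_1\|\le\delta\sqrt\kappa$. The same argument in the adjoint algebra gives a realization $(\sigma_2,\xi_2,\eta_2)$ with $\|\sigma_2(b)^*\eta_2\|\le\delta\sqrt\kappa$. All of $\xi_1,\xi_2,\eta_1,\eta_2$ have norm at most $\sqrt\kappa$.

Let $\rho$ be the restriction of $\sigma_1\oplus\sigma_2$ to the invariant subspace $\fM$ generated by $\zeta=\xi_1\oplus\xi_2$. Let $V_1,V_2$ be the coordinate projections restricted to $\fM$, so that $V_j\rho(y)=\sigma_j(y)V_j$. The operators $R_j=V_j^*V_j$ add up to $I$, and hence commute. Put $C=(R_1R_2)^{1/2}$.

Let $y$ be a contraction in $\bM_n(\B)$ and let $T=\rho(y)$. Letting $R_j$ and $C$ act diagonally on $\fM^n$, we have $T^*R_jT\le R_j$. Therefore
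\[
\begin{bmatrix}R_1&T^*CT\\T^*CT&R_2\end{bmatrix}\ge\begin{bmatrix}T^*R_1T&T^*CT\\T^*CT&T^*R_2T\end{bmatrix}\ge0,
\]
and $T^*CT\le C$ by \eqref{Eq:mean}. Thus the formula $\sigma(y)C^{1/2}h=C^{1/2}\rho(y)h$ defines a representation $\sigma$ of $\B$ on $\fK=\overline{C^{1/2}\fM}$. Put $\xi=C^{1/2}\zeta$. For $h\in\fM$,
\[
\|C^{1/2}h\|^2=\langle R_1^{1/2}h,R_2^{1/2}h\rangle\le\|V_1h\|\,\|V_2h\|.
\]
Taking $h=\zeta$ and $h=\rho(a)\zeta$ yields $\|\xi\|^2\le\kappa$ and $\|\sigma(a)\xi\|^2\le\delta\kappa$.

We claim that if $k=V_1^*k_1=V_2^*k_2$ for some vectors $k_1,k_2$, then
\begin{equation}\label{Eq:dual}
|\langle h,k\rangle|^2\le\|k_1\|\,\|k_2\|\,\|C^{1/2}h\|^2,\qquad h\in\fM.
\end{equation}
Indeed, for $k\ne0$ the rank one operator $X=\langle\,\cdot\,,k\rangle k/(\|k_1\|\|k_2\|)$ satisfies $|\langle Xh,h'\rangle|\le\|V_2h\|\|V_1h'\|$. So the matrix in \eqref{Eq:mean} is positive, and $X\le C$.

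Now $k=V_1^*\eta_1$ equals $V_2^*\eta_2$, since pairing either vector with $\rho(y)\zeta$ gives $\omega(y)$. By \eqref{Eq:dual}, there is $\eta\in\fK$ with $\|\eta\|^2\le\kappa$ and $\langle C^{1/2}h,\eta\rangle=\langle h,k\rangle$ for all $h\in\fM$. Then $(\sigma,\xi,\eta)$ realizes $\omega$. Finally,
\[
\langle C^{1/2}h,\sigma(b)^*\eta\rangle=\langle h,\rho(b)^*k\rangle\qquad\text{and}\qquad\rho(b)^*k=V_j^*\sigma_j(b)^*\eta_j\quad(j=1,2).
\]
A second application of \eqref{Eq:dual} gives $\|\sigma(b)^*\eta\|^2\le\delta\kappa$.
\end{proof}

\begin{theorem}\label{T:corona}
Let $a,b\in\B$ be contractions with $a^*a+bb^*\ge\gamma1$ in $\cmax(\B)$ for some $\gamma>0$. Put $\delta=\gamma/50$. Then there are $c,d\in\B$ with
\[
\|1-ca-bd\|\le1-\delta\qquad\text{and}\qquad\|c\|+\|d\|\le\delta^{-2}.
\]
\end{theorem}
\begin{proof}
Define a seminorm on $\B$ by
\[
\nu(x)=\inf_{c,d\in\B}\big(\|x-ca-bd\|+\delta^2\|c\|+\delta^2\|d\|\big).
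\]
It suffices to show that $\nu(1)<1-\delta$, so assume otherwise. Choose a functional $\omega$ with $|\omega|\le\nu$ and $\omega(1)=\nu(1)$. It satisfies the hypotheses of Proposition \ref{P:real}; let $(\sigma,\xi,\eta)$ be the resulting realization. Since $\langle\xi,\eta\rangle\ge1-\delta$ and $\delta\le1/25$, we find
\[
\|\xi-\eta\|^2\le4\delta\qquad\text{and}\qquad\|\xi\|^2\ge(1-\delta)^2/(1+\delta)\ge1/3.
\]
Consequently
\[
\gamma/3\le\|\sigma(a)\xi\|^2+\|\sigma(b)^*\xi\|^2\le2\delta+(\sqrt{2\delta}+2\sqrt\delta)^2\le14\delta,
\]
which contradicts the choice of $\delta$.
\end{proof}

\section{Characterizations by finite-dimensional quotients}\label{S:char}

The goal of this section is Theorem \ref{T:A}. We first determine when a representation $\theta:\A\to\B$ induces an injective $*$-homomorphism $\widehat\theta:\cmax(\A)\to\cmax(\B)$. For matrices over $\A$ we abbreviate $d_\B(\theta(x);\theta(a),\theta(b))$ to $d_\B(x;a,b)$. This quantity is always at most $d_\A(x;a,b)$.

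\begin{theorem}\label{T:embed}
For a representation $\theta:\A\to\B$, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The map $\widehat\theta$ is injective.
\item $d_\A(x;a,b)=d_\B(x;a,b)$ for all $n$ and all $x,a,b\in\bM_n(\A)$.
\item $d_\B(1;a,b)<1$ implies $d_\A(1;a,b)<1$, for all $n$ and all $a,b\in\bM_n(\A)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii): A $*$-representation of a $\rC^*$-subalgebra is a direct summand of the restriction of a $*$-representation of the ambient algebra. So every triple $(\sigma,\xi,\eta)$ competing for $d_\A(x;a,b)$ in Lemma \ref{L:dist} yields one competing for $d_\B(x;a,b)$, with the same value.

(ii) $\Rightarrow$ (iii): This is a special case.

(iii) $\Rightarrow$ (i): If $\widehat\theta$ is not injective, take $a,b$ from Lemma \ref{L:linear}. Lemma \ref{L:dist} gives $d_\B(1;a,b)<1=d_\A(1;a,b)$.
\end{proof}

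The uniformity in Theorem \ref{T:corona} lets us handle arbitrary products. Direct sums were considered in \cite[Theorem 5.2]{CR}.

\begin{theorem}\label{T:product}
For any family $(\B_i)$ of operator algebras, the natural map
\[
\cmax\Big(\prod_i\B_i\Big)\to\prod_i\cmax(\B_i)
\]
is injective. In particular, if each $\cmax(\B_i)$ is RFD, then so is $\cmax(\prod_i\B_i)$.
\end{theorem}
\begin{proof}
Put $\B=\prod_i\B_i$. Let $a=(a_i)$ and $b=(b_i)$ in $\bM_n(\B)$ be such that the image of $a^*a+bb^*$ is invertible. By Lemma \ref{L:linear}, it suffices to show that $a^*a+bb^*$ is invertible in $\bM_n(\cmax(\B))$. We may assume that $a$ and $b$ are contractions. There is $\gamma>0$ with $a_i^*a_i+b_ib_i^*\ge\gamma1$ in $\cmax(\bM_n(\B_i))$ for all $i$. Theorem \ref{T:corona} provides bounded families $c=(c_i)$ and $d=(d_i)$ with $\|1-ca-bd\|\le1-\gamma/50$. Lemma \ref{L:dist} completes the proof.
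\end{proof}

In particular, $\cmax(\tA)$ is always RFD. Note also that each finite-dimensional representation of $\A$ extends to $\tA$, since it factors through one of the quotients $\A/\J$.

\begin{proof}[Proof of Theorem \ref{T:A}]
(i) By the two preceding remarks, $\cmax(\A)$ is RFD if and only if $\cmax(\A)\to\cmax(\tA)$ is injective. Now apply Theorem \ref{T:embed}.

(ii) Assume property $\PF$, and let $x,a\in\bM_n(\A)$. By Lemma \ref{L:dist}, there are $\sigma$ and $\xi$ with $\|\xi\|\le1$, $\sigma(a)\xi=0$ and $\|\sigma(x)\xi\|=d_\A(x;a,0)$. Let $(\sigma_\lambda)$ be a finite-dimensional approximation for $\sigma$. Each $\sigma_\lambda$ extends to $\tA$, so
\[
\|\sigma_\lambda(x)\xi\|\le\|x-ca\|+\|c\|\,\|\sigma_\lambda(a)\xi\|,\qquad c\in\bM_n(\tA).
\]
In the limit we obtain $d_\A(x;a,0)\le d_{\tA}(x;a,0)$.

Conversely, assume that the distances agree. Let $\pi$ be a representation on an infinite-dimensional space $\fH$. Fix $\eps>0$ and finite sets $E\subset\A$ and $V\subset\fH$. Choose orthonormal vectors $h_1,\dots,h_n$, with $n\ge|E||V|$, whose span contains $V$ and $\pi(E)V$. For $y\in E$ and $v\in V$, write $v=\sum_j\alpha_jh_j$ and $\pi(y)v=\sum_j\beta_jh_j$. Let $a\in\bM_n(\A)$ have one row $(\alpha_jy-\beta_j1)_j$ for each pair $(y,v)$, and zero rows otherwise. Then $\pi(a)h=0$, where $h=(h_j)$.

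Consider the states of $\bM_n(\cmax(\tA))$ that vanish on $a^*a$. Their restrictions to $\bM_n(\bC)$ form a compact convex set $\mathcal S$. We claim that $\mathcal S$ contains the normalized trace $\operatorname{tr}$. If not, separate by a Hermitian matrix and add a scalar to it. This gives $x\in\bM_n(\bC)$ and $t\ge0$ with $\varphi(x^*x)\le t<\operatorname{tr}(x^*x)$ for all $\varphi\in\mathcal S$. Lemma \ref{L:dist} then yields the contradiction
\[
d_{\tA}(x;a,0)^2\le t<\|xh\|^2/n\le d_\A(x;a,0)^2.
\]

By the claim and the GNS construction, there are a representation $\sigma$ of $\tA$ and orthonormal vectors $k_1,\dots,k_n$ with $\sigma(a)k=0$. The isometry $W:h_j\mapsto k_j$ satisfies $\sigma(y)Wv=W\pi(y)v$ for $y\in E$ and $v\in V$. Since $\cmax(\tA)$ is RFD, $\sigma$ has an Exel--Loring approximation. Pick a term $\sigma'$ of it with $\|\sigma'(y)Wv-W\pi(y)v\|<\eps$ for these $y$ and $v$. Let $\fM$ be a finite-dimensional reducing subspace for $\sigma'$ containing the $k_j$, and extend $W^{-1}$ to an isometry $U:\fM\to\fH$. The finite-dimensional representation $\pi'(y)=U\sigma'(y)|_\fM U^*$ of $\A$ satisfies $\|\pi'(y)v-\pi(y)v\|<\eps$ for $y\in E$ and $v\in V$. Hence $\A$ has property $\PF$.
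\end{proof}

\section{Weak expectations and semigroup coactions}\label{S:coactions}

In this section, we verify the distance formula by means of linear maps that need not be multiplicative.

\subsection{Weak expectations}
The hypothesis below is modelled on Kirchberg's relative weak injectivity \cite{Kir}.

\begin{proposition}\label{P:exp}
Let $\theta:\A\to\B$ be a representation. Assume that there is a complete contraction $\Phi:\B\to\A^{**}$ such that $\Phi\circ\theta$ is the canonical inclusion. Then $\widehat\theta$ is injective.
\end{proposition}
\begin{proof}
Let $x,a,b\in\bM_n(\A)$. Choose a contractive functional $\omega$ that annihilates $\bM_n(\A)a+b\bM_n(\A)$ and has $\omega(x)=d_\A(x;a,b)$. It has a realization $(\pi,\xi,\eta)$ with $\|\xi\|,\|\eta\|\le1$. After dilating, we may assume that $\pi:\A\to B(\fH)$ is extremal. Let $\overline\pi$ be its weak-$*$ continuous extension to $\A^{**}$, and put $\Psi=\overline\pi\circ\Phi$.

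The map $\Psi$ is a unital complete contraction. By the theorems of Arveson and Stinespring, it is the compression to $\fH$ of a representation $\sigma$ of $\B$. Then $\sigma\circ\theta$ dilates $\pi$, so $\fH$ reduces $\sigma(\theta(\A))$. For $c,d\in\bM_n(\B)$ we infer that
\[
\Psi(c\,\theta(a))=\overline\pi(\Phi(c))\pi(a),\qquad\Psi(\theta(b)d)=\pi(b)\overline\pi(\Phi(d)).
\]
The functionals $\langle\overline\pi(\cdot)\pi(a)\xi,\eta\rangle$ and $\langle\pi(b)\overline\pi(\cdot)\xi,\eta\rangle$ are weak-$*$ continuous and vanish on $\bM_n(\A)$, so they are zero. Thus the contractive functional $\langle\Psi(\cdot)\xi,\eta\rangle$ takes the value $\omega(x)$ at $\theta(x)-c\,\theta(a)-\theta(b)d$. It follows that $d_\A(x;a,b)\le d_\B(x;a,b)$, and Theorem \ref{T:embed} applies.
\end{proof}

\begin{theorem}\label{T:retract}
Let $\theta_i:\A\to\B_i$ be a net of representations, and let $\psi_i:\B_i\to\A$ be complete contractions such that $\psi_i(\theta_i(y))\to y$ for every $y\in\A$. If each $\cmax(\B_i)$ is RFD, then so is $\cmax(\A)$.
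\end{theorem}
\begin{proof}
Let $\B=\prod_i\B_i$ and $\theta=(\theta_i)$. Define $\Phi((y_i))\in\A^{**}$ as the weak-$*$ limit of $(\psi_i(y_i))$ along a cofinal ultrafilter. By Proposition \ref{P:exp}, $\cmax(\A)$ embeds in $\cmax(\B)$, which is RFD by Theorem \ref{T:product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:D}]
Direct the proper weak-$*$ closed ideals of finite codimension by reverse inclusion, and fix a cofinal ultrafilter. Let $\B=\prod_\J\A/\J$ be the product over these ideals, and let $\theta:\A\to\B$ be the natural map. Given $y\in\B$, choose a bounded family of lifts $y_\J\in\A$, and let $\Phi(y)\in\A$ be their weak-$*$ limit along the ultrafilter.

Two choices of lifts give limits whose difference lies in every $\J$, and is therefore zero. So $\Phi$ is well defined and linear, and $\Phi\circ\theta$ is the identity. Choosing lifts of almost minimal matrix norm shows that $\Phi$ is completely contractive. Now apply Proposition \ref{P:exp} and Theorem \ref{T:product}.
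\end{proof}

\subsection{Coactions}\label{SS:coactions}
We recall the definitions from \cite[Section 4]{CD}. Let $P$ be a cancellative monoid with FDP, and let $\A$ be a possibly non-unital operator algebra. A \emph{coaction} of $P$ on $\A$ is a completely isometric homomorphism $\delta:\A\to\A\otimes_{\min}\A_r(P)$ for which the spaces
\[
\A_p=\{a\in\A:\delta(a)=a\otimes\lambda_p\},\qquad p\in P,
\]
have dense span. For a finite set $F\subset P$, let $D_F$ be the finite set of those $p$ with $PpP\cap F\ne\varnothing$. The closed span $\J_F$ of the spaces $\A_p$ with $p\notin D_F$ is an ideal. The coaction is \emph{RFD} if each quotient $\Q_F=\A/\J_F$ has an RFD maximal cover.

\begin{definition}
We say that $P$ is a \emph{Fej\'er monoid} if there is a net of finitely supported functions $u_i:P\to\bC$, converging pointwise to $1$, such that $\lambda_p\mapsto u_i(p)\lambda_p$ extends to a complete contraction $m_i$ on $\A_r(P)$.
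\end{definition}

\begin{theorem}\label{T:Fejer}
Let $P$ be a cancellative Fej\'er monoid with FDP. Then $\cmax(\A_r(P))$ is RFD, and so is $\cmax(\A)$ for every $\A$ with an RFD coaction of $P$.
\end{theorem}
\begin{proof}
Let $F_i$ be the support of $u_i$. The map $m_i$ vanishes on the closed span of $\{\lambda_p:p\notin D_{F_i}\}$, which is an ideal of finite codimension. So $m_i$ factors completely contractively through a finite-dimensional quotient algebra. Since $m_i\to\mathrm{id}$ pointwise, the first claim follows from Theorem \ref{T:retract}.

Now let $\delta$ be an RFD coaction on $\A$, and let $\A^1$ be obtained by adjoining a new unit. By Meyer's theorem \cite{Mey}, representations of $\A$ extend to unital representations of $\A^1$, and $\delta$ extends to a unital complete isometry $\delta^1:\A^1\to\A^1\otimes_{\min}\A_r(P)$. Hence $\cmax(\A^1)$ and $\cmax(\A^1/\J_F)$ are the unitizations of $\cmax(\A)$ and $\cmax(\Q_F)$.

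The map $\mathrm{id}\otimes m_i$ multiplies $\delta(\A_p)$ by $u_i(p)$, and the unit by $u_i(e)$. So it preserves the range of $\delta^1$, and
\[
\varphi_i=(\delta^1)^{-1}\circ(\mathrm{id}\otimes m_i)\circ\delta^1
\]
is a complete contraction on $\A^1$. We have $\varphi_i\to\mathrm{id}$ pointwise on a dense subspace, and hence everywhere. Moreover, $\varphi_i$ vanishes on $\J_{F_i}$. Apply Theorem \ref{T:retract} with $\B_i=\A^1/\J_{F_i}$.
\end{proof}

A group $G$ is \emph{weakly amenable with constant $1$} if the constant function $1$ is a pointwise limit of finitely supported functions $u$ for which $(s,t)\mapsto u(st^{-1})$ is a contractive Schur multiplier. Amenable groups and free groups have this property; see \cite[Section 12.3]{BO}.

\begin{proof}[Proof of Theorem \ref{T:B}]
Let $\phi:P\to G$ be the given homomorphism, and let $u$ be as above. The kernel $(s,t)\mapsto u(\phi(s)\phi(t)^{-1})$ defines a completely contractive Schur multiplier on $B(\ell^2(P))$. The non-zero entries of $\lambda_p$ sit at the positions $(pt,t)$, so this multiplier sends $\lambda_p$ to $u(\phi(p))\lambda_p$. Since $\phi$ is finite-to-one, $u\circ\phi$ has finite support. Thus $P$ is a Fej\'er monoid, and Theorem \ref{T:Fejer} applies.
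\end{proof}

Let us check that this contains \cite[Theorem 1.3]{CD}; compare \cite{Kat}. Suppose that a character sends every $\lambda_p$ to $1$. Then $\|\sum_{p\in F}\lambda_p\|=|F|$ for each finite $F\subset P$. In particular $pP\cap qP\ne\varnothing$ for all $p,q$, since otherwise $\|\lambda_p+\lambda_q\|=\sqrt2$. By Ore's theorem, $P$ embeds in a group $G$ that it generates. Taking sets $F$ that contain $e$ produces almost invariant unit vectors in $\ell^2(P)\subset\ell^2(G)$, so $G$ is amenable.

\begin{example}
Let $P$ be the monoid of maps $t\mapsto at+b$, with integers $a\ge1$ and $b\ge0$. It has FDP and lies in a solvable group. The maps $2t$ and $2t+1$ generate disjoint right ideals, so the character required in \cite{CD} does not exist. Nonetheless, Theorem \ref{T:B} applies to $P$ and to all of its submonoids. These include the Baumslag--Solitar monoid generated by $t+1$ and $2t$.\qed
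\end{example}

\section{Algebras of functions and two counterexamples}\label{S:examples}

We first record consequences for algebras of functions. We then show that the hypotheses in our results cannot simply be discarded.

\subsection{Algebras of functions}
Multiplier algebras are known to be RFD \cite{MP}. The same is true of their maximal covers.

\begin{corollary}
The following algebras have an RFD maximal $\rC^*$-cover.
\begin{enumerate}[{\rm (i)}]
\item The multiplier algebra of any reproducing kernel Hilbert space.
\item The algebra $H^\infty(\Omega)$, for any open set $\Omega\subset\bC^n$.
\item The algebra $\mathrm A(\Omega)$ of continuous functions on $\overline\Omega$ that are holomorphic on $\Omega$, for any bounded open $\Omega\subset\bC^n$ with $r\overline\Omega\subset\Omega$ for $0<r<1$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i) and (ii), the algebra is weak-$*$ closed and is separated by weak-$*$ continuous point evaluations, so Theorem \ref{T:D} applies. For (iii), use Theorem \ref{T:retract} with the inclusion $\mathrm A(\Omega)\to H^\infty(\Omega)$ and the maps $\psi_r(f)(z)=f(rz)$, as $r\to1$.
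\end{proof}

\subsection{A monoid whose maximal cover is not RFD}
The group $\mathrm{GL}_2(\bZ)$ preserves many measures on $\bT^2$, such as the point mass at the identity. However, by a theorem of Rosenblatt \cite{Ros}, the Lebesgue integral is its only invariant mean on $L^\infty(\bT^2)$. We build a monoid for which $d_\A$ sees the point mass, while $d_{\tA}$ sees only means. Invariant means play a related role in Ozawa's obstruction to weak amenability \cite{Oz}.

Let $N=\bZ^2$, and write $|n|$ for the $\ell^1$-norm of $n\in N$. Let
\[
\Gamma=(N\rtimes\mathrm{GL}_2(\bZ))\times\mathbb F_2\times\bZ,
\]
written multiplicatively, where $\mathbb F_2$ is free on $z_1,z_2$ and the last factor is generated by $\tau$. Fix a finite generating set $S$ of $\mathrm{GL}_2(\bZ)$ containing $e$. Let $G$ be the free product of $\Gamma$ with the free group on twelve \emph{vertices}
\[
\vu,\ \vp,\ \vq,\ \vv,\qquad\vm_\kappa,\ \vm'_\kappa\quad(\kappa\in\{\pm1\}^2).
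\]
For vertices $i,j$ and $\gamma\in\Gamma$, put $[i,\gamma,j]=i\gamma j^{-1}$. We think of this as an arrow from $i$ to $j$ with \emph{label} $\gamma$; note that $[i,\gamma,j][j,\gamma',k]=[i,\gamma\gamma',k]$. Let $P\subset G$ be the monoid generated by the following finitely many \emph{edges}, where $l\in\{1,2\}$.
\begin{enumerate}[(a)]
\item $[\vu,e,\vm_\kappa]$, $[\vm_\kappa,e,\vp]$, $[\vq,e,\vm'_\kappa]$ and $[\vm'_\kappa,e,\vv]$.
\item $[\vm_\kappa,nz_l,\vm_\kappa]$ and $[\vm'_\kappa,nz_l,\vm'_\kappa]$, for $n\in\{(\kappa_1,0),(0,\kappa_2)\}$.
\item $[\vp,z_l^{-1},\vp]$ and $[\vv,z_l^{-1},\vv]$.
\item $[\vp,s,\vv]$ and $[\vu,s,\vq]$, for $s\in S$.
\item $[\vv,n\tau,\vv]$, for $n\in N$ with $|n|\le1$.
\end{enumerate}
Apart from loops, the underlying graph consists of the routes
\[
\vu\to\vm_\kappa\to\vp\to\vv\qquad\text{and}\qquad\vu\to\vq\to\vm'_\kappa\to\vv.
\]
The label of a path is the product of the labels of its edges. We write $\lambda[i,\gamma,j]$ for $\lambda_{[i,\gamma,j]}$.

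\begin{lemma}\label{L:P}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item If $i\ne j$ and $[i,\gamma,j]\in P$, then $\gamma$ is the label of a path from $i$ to $j$.
\item The monoid $P$ has FDP.
\item For $n\in N$, the elements $[\vu,n,\vp]$, $[\vq,n,\vv]$ and $[\vu,n,\vv]$ lie in $P$.
\item If $\J\subset\A_r(P)$ is a closed ideal of finite codimension, then
\[
\sum_{n\in N}\|\lambda[\vu,n,\vv]+\J\|^2<\infty.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A non-empty closed path consists of loops at a single vertex. Its label is non-trivial, as one sees from the exponent of $\tau$ or the total exponent of $z_1,z_2$. Cutting a word in the edges into maximal paths therefore expresses its product as
\[
[i_1,\gamma_1,j_1]\cdots[i_r,\gamma_r,j_r],
\]
where $j_t\ne i_{t+1}$, and $\gamma_t\ne e$ whenever $i_t=j_t$. No cancellation occurs in the free product, so the element determines this list of triples. This proves (i).

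(ii) By the above, it suffices to bound the length of a path in terms of its label $\gamma$. Indeed, each element of $P$ is then represented by finitely many words, and each factorization arises by cutting one of them.

The number $k$ of edges of type (e) is the exponent of $\tau$ in $\gamma$. Let $n$ be the product of the $N$-components of the edges of type (b). The first component of $\gamma$ is $nsn'$ or $snn'$, with $s\in S$ and $|n'|\le k$. So $\gamma$ confines $n$ to a finite set. All edges of type (b) in the path point into the same quadrant, so there are exactly $|n|$ of them. The total exponent of $z_1,z_2$ in $\gamma$ then determines the number of edges of type (c). At most three edges remain.

(iii) Let $w$ be any word of length $|n|$ in $z_1,z_2$. Passing through a quadrant $\kappa$ containing $n$, we see that $[\vu,nw,\vp]$ and $[\vq,nw,\vv]$ lie in $P$. Now cancel $w$ by edges of type (c), and use $[\vp,e,\vv]$ for the last element.

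(iv) For $g\in P$ and a word $w$ of length $k\ge1$, consider the first triple of $[\vv,w^{-1},\vv]g$. The $\mathbb F_2$-component of its label is a word in $z_1^{-1},z_2^{-1}$ beginning with $w^{-1}$. So the $2^k$ isometries $T_w=\lambda[\vv,w^{-1},\vv]$ with $|w|=k$ have orthogonal ranges. Hence $\sum_{|w|=k}|\chi(T_w)|^2\le\|\chi\|^2$ for every functional $\chi$.

As $\A_r(P)/\J$ is finite-dimensional, there is $C$, independent of $k$, such that $\sum_{|w|=k}\|T_w+\J\|^2\le C$. For $|n|=k$ and each $w$ of length $k$, we have
\[
\lambda[\vu,n,\vv]=\lambda[\vu,nw,\vp]\,\lambda[\vp,e,\vv]\,T_w.
\]
Choosing the best $w$ gives $\|\lambda[\vu,n,\vv]+\J\|^2\le C2^{-|n|}$, which is summable over $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
Put $\A=\A_r(P)$. The space $\ell^2(P)\otimes\ell^2(P)$ is the direct sum, over $\gamma\in G$, of the closed spans of $\{e_{h\gamma}\otimes e_h:h\in P\cap P\gamma^{-1}\}$. On such a summand, $\lambda_g\otimes\lambda_g$ acts as the restriction of $\lambda_g$ to the invariant subspace $\ell^2(P\cap P\gamma^{-1})$. For $\gamma=e$ this is all of $\ell^2(P)$. So $\lambda_g\mapsto\lambda_g\otimes\lambda_g$ defines a coaction, as is known from \cite{Kat}. It is RFD because each $\Q_F$ is finite-dimensional.

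For $s\in S$, put
\[
a_s=\lambda[\vp,s,\vv]-\lambda[\vp,e,\vv],\qquad b_s=\lambda[\vu,s,\vq]-\lambda[\vu,e,\vq].
\]
Fix $n_0\in N\setminus\{e\}$. In $\bM_{|S|}(\A)$, let $a$ have first column $(a_s)$, let $b$ have first row $(b_s)$, and let $x$ have upper left entry $\lambda[\vu,n_0,\vv]$. All other entries are zero. By Theorem \ref{T:A}, it suffices to show that $d_\A(x;a,b)>0=d_{\tA}(x;a,b)$.

\emph{The distance in $\A$ is positive.} Let $B_k=\{n\in N:|n|\le k\}$. Using edges of type (e), we may define vectors in $\ell^2(P)$ by
\[
\xi_k=|B_k|^{-1/2}\sum_{n\in B_k}e_{[\vv,n\tau^k,\vv]},\qquad\eta_k=|B_k|^{-1/2}\sum_{s\in S}\sum_{n\in B_k}e_{[\vu,sn\tau^k,\vv]}.
\]
Let $Y=\{[\vu,y,\vv]:y\in SN\}$, and note that $SN=NS$. If $g\notin Y$, then $\langle\lambda_g\xi_k,\eta_k\rangle=0$. If $g=[\vu,sn,\vv]\in Y$, then
\[
\langle\lambda_g\xi_k,\eta_k\rangle=|nB_k\cap B_k|/|B_k|\to1.
\]
So there is a functional $\omega$ on $\A$, of norm at most $|S|^{1/2}$, with $\omega(\lambda_g)=1$ for $g\in Y$ and $\omega(\lambda_g)=0$ otherwise.

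Let $g\in P$ and $s\in S$. If $g[\vp,s,\vv]\in Y$, then $g=[\vu,\gamma,\vp]$ with $\gamma\in N\rtimes\mathrm{GL}_2(\bZ)$. Labels of paths from $\vu$ to $\vp$ lie in $N\times\mathbb F_2$, so Lemma \ref{L:P}(i) forces $\gamma\in N$. Conversely, $[\vu,n,\vp][\vp,s,\vv]\in Y$ for all $n\in N$. Thus the condition $g[\vp,s,\vv]\in Y$ does not depend on $s$, and $\omega(\A a_s)=0$. In the same way, $[\vu,s,\vq]g\in Y$ if and only if $g=[\vq,n,\vv]$ with $n\in N$. Hence $\omega(b_s\A)=0$. Applying $\omega$ to upper left entries gives $d_\A(x;a,b)\ge|S|^{-1/2}$.

\emph{The distance in $\tA$ is zero.} Identify $N$ with the characters of $\bT^2$. Conjugation $n\mapsto s^{-1}ns$ induces an automorphism $f\mapsto f^s$ of $L^\infty(\bT^2)$ that preserves the integral. For a trigonometric polynomial $f$ and $(i,j)\in\{(\vu,\vp),(\vq,\vv),(\vu,\vv)\}$, put
\[
L_{ij}(f)=\sum_{n\in N}\widehat f(n)\,\lambda[i,n,j].
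\]
Since $\lambda$ is a restriction of the regular representation of $G$, we have $\|L_{ij}(f)\|\le\|f\|_\infty$. Multiplying out for $f=n$ shows that
\begin{equation}\label{Eq:cob}
b_s\,L_{\vq\vv}(f^s)-L_{\vu\vp}(f)\,a_s=L_{\vu\vv}(f-f^s).
\end{equation}

A bounded functional on $L^\infty(\bT^2)$ that annihilates all $f-f^s$ with $s\in S$ is invariant under $\mathrm{GL}_2(\bZ)$. So are the terms of its Jordan decomposition. By Rosenblatt's theorem it is a multiple of the integral, and thus annihilates $n_0$. Given $\eps>0$, the Hahn--Banach theorem therefore yields $f_s,r\in L^\infty(\bT^2)$ with
\[
n_0=\sum_{s\in S}(f_s-f_s^s)+r,\qquad\|r\|_\infty<\eps.
\]
Let $f_{s,k}$ and $r_k$ be the Fej\'er means of $f_s$ and $r$. The trigonometric polynomials
\[
g_k=n_0-\sum_{s\in S}(f_{s,k}-f_{s,k}^s)-r_k
\]
tend to $0$ in $L^2(\bT^2)$. Let $c_k$ be the matrix with first row $(-L_{\vu\vp}(f_{s,k}))_s$, and $d_k$ the matrix with first column $(L_{\vq\vv}(f_{s,k}^s))_s$, both zero elsewhere. Their norms are at most $\sum_s\|f_s\|_\infty$. By \eqref{Eq:cob}, the matrix $x-c_ka-bd_k$ has $L_{\vu\vv}(r_k+g_k)$ as its only non-zero entry.

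Let $\J$ be a closed ideal of finite codimension. By Lemma \ref{L:P}(iv) and the Cauchy--Schwarz inequality, $\|L_{\vu\vv}(g_k)+\J\|<\eps$ for some $k=k(\J)$. The cosets of $c_{k(\J)}$ and $d_{k(\J)}$ form bounded families, and so define matrices over $\tA$. They show that $d_{\tA}(x;a,b)\le2\eps$.
\end{proof}

The group $G$ is obtained from abelian and virtually free groups by extensions, since the kernel of $G\to\Gamma$ is free. It therefore has the approximation property of Haagerup and Kraus \cite{HK}, and this property cannot replace weak amenability in Theorem \ref{T:B}. We do not know whether weak amenability with a constant larger than $1$ suffices.

\subsection{Property $\PF$ is strictly weaker}
Our last example shows that, in \cite[Theorem 3.3]{CD}, one must approximate a representation and its adjoint by the same net. Like Hartz's example \cite{Har}, it is built from triangular matrices. We use two facts from \cite[Lemmas 2.2 and 2.4]{CD}: Exel--Loring approximations pass to direct sums, and finite-dimensional approximations pass to restrictions to invariant subspaces.

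\begin{example}\label{E:F}
Let $\fU$ be the CAR algebra, with a generating chain of unital matrix subalgebras $\fU_1\subset\fU_2\subset\cdots$. Let $D=\bC^2$, and consider the subalgebras
\[
\E_0=\begin{bmatrix}\bC&D\\0&\bC\end{bmatrix},\qquad\E_1=\begin{bmatrix}\bC&D\\0&D\end{bmatrix},\qquad\E_2=\begin{bmatrix}D&D\\0&\bC\end{bmatrix}
\]
of $\bM_2(D)$. Let $\A$ consist of the sequences $(y_k)$ that converge to an element of $\fU\otimes\E_0$, where $y_k\in\fU_k\otimes\E_1$ for odd $k$ and $y_k\in\fU_k\otimes\E_2$ for even $k$. This algebra is separable and RFD. The limit map $q:\A\to\fU\otimes\E_0$ is a complete quotient map. Let $e_k\in\A$ be the central projection onto the $k$th coordinate, and put $p_m=e_1+\dots+e_m$.

We first show that $\cmax(\A)$ is not RFD. Let $\zeta=(1,-1)\in D$, and let $a$ and $x$ be the constant sequences $1\otimes E_{12}$ and $1\otimes\zeta E_{12}$. Then $x_k=a_k(1\otimes\zeta E_{22})$ for odd $k$, and $x_k=(1\otimes\zeta E_{11})a_k$ for even $k$. So for each $m$ we have $p_mx=ca+ad$ for some contractions $c,d\in\A$.

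A closed ideal $\J$ of finite codimension contains all $e_k$ with $k>m$, for some $m$. Then $(1-p_m)(\A/\J)$ is a finite-dimensional quotient of $\fU\otimes\E_0$, so it is zero. Hence $1-p_m\in\J$, and we conclude that $d_{\tA}(x;a,a)=0$. But $q(\A a+a\A)\subset\fU\otimes\bC E_{12}$, so $d_\A(x;a,a)>0$. Theorem \ref{T:A} now applies.

Next, we show that every representation has a finite-dimensional approximation. A representation of $\A$ is a direct sum of representations of the finite-dimensional algebras $e_k\A$ and of $\pi\circ q$, for some representation $\pi$ of $\fU\otimes\E_0$. Dilate $\pi$ to a $*$-representation of $\bM_2(\fU\otimes D)$ on $\fK\oplus\fK$. The space of $\pi$ reduces the diagonal $\rC^*$-subalgebra $\fU\oplus\fU$. It is therefore of the form $\fH_1\oplus\fH_2$, where $\fH_1,\fH_2\subset\fK$ reduce $\fU$. Compression to $\fH_1\oplus\fK$ gives a representation $\sigma$ of $\fU\otimes\E_1$, and $\pi\circ q$ is the restriction of $\sigma\circ q$ to an invariant subspace.

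Now $\sigma\circ q$ factors through the algebra $\A'$ of all convergent sequences $(y_k)_{k\text{ odd}}$ with $y_k\in\fU_k\otimes\E_1$. The maps that freeze a sequence after its $k$th term factor through finite-dimensional quotients of $\A'$, and converge pointwise to the identity. So $\cmax(\A')$ is RFD by Theorem \ref{T:retract}, and $\sigma\circ q$ has an Exel--Loring approximation. The two facts recalled above give the required finite-dimensional approximation.

Finally, use $\fK\oplus\fH_2$, the algebra $\E_2$ and the even coordinates instead. This exhibits $\pi\circ q$ as the compression to a coinvariant subspace of a representation with an Exel--Loring approximation. Taking adjoints, we see that every representation of $\A$ also has a finite-dimensional $*$-approximation.\qed
\end{example}

\begin{thebibliography}{99}
\bibitem{Ando} T. Ando, \emph{Concavity of certain maps on positive definite matrices and applications to Hadamard products}, Linear Algebra Appl. 26 (1979).
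\bibitem{BLM} D. P. Blecher and C. Le Merdy, \emph{Operator algebras and their modules}, Oxford University Press, 2004.
\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$\rC^*$-algebras and finite-dimensional approximations}, American Mathematical Society, 2008.
\bibitem{CD} R. Clou\^atre and A. Dor-On, \emph{Finite-dimensional approximations and semigroup coactions for operator algebras}, arXiv:2101.09776.
\bibitem{CR} R. Clou\^atre and C. Ramsey, \emph{Residually finite-dimensional operator algebras}, J. Funct. Anal. 277 (2019).
\bibitem{DM} M. A. Dritschel and S. A. McCullough, \emph{Boundary representations for families of representations of operator algebras and spaces}, J. Operator Theory 53 (2005).
\bibitem{EL} R. Exel and T. A. Loring, \emph{Finite-dimensional representations of free product $\rC^*$-algebras}, Internat. J. Math. 3 (1992).
\bibitem{HK} U. Haagerup and J. Kraus, \emph{Approximation properties for group $\rC^*$-algebras and group von Neumann algebras}, Trans. Amer. Math. Soc. 344 (1994).
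\bibitem{HT} U. Haagerup and S. Thorbj\o rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(\rC^*_{\mathrm{red}}(F_2))$ is not a group}, Ann. of Math. 162 (2005).
\bibitem{Har} M. Hartz, \emph{Finite dimensional approximations in operator algebras}, arXiv:2211.15548.
\bibitem{Kat} E. G. Katsoulis, \emph{Fell's absorption principle for semigroup operator algebras}, arXiv:2302.12809.
\bibitem{Kir} E. Kirchberg, \emph{On non-semisplit extensions, tensor products and exactness of group $\rC^*$-algebras}, Invent. Math. 112 (1993).
\bibitem{Mey} R. Meyer, \emph{Adjoining a unit to an operator algebra}, J. Operator Theory 46 (2001).
\bibitem{MP} M. Mittal and V. I. Paulsen, \emph{Operator algebras of functions}, J. Funct. Anal. 258 (2010).
\bibitem{Oz} N. Ozawa, \emph{Examples of groups which are not weakly amenable}, Kyoto J. Math. 52 (2012).
\bibitem{PW} W. Pusz and S. L. Woronowicz, \emph{Functional calculus for sesquilinear forms and the purification map}, Rep. Math. Phys. 8 (1975).
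\bibitem{Ros} J. Rosenblatt, \emph{Uniqueness of invariant means for measure-preserving transformations}, Trans. Amer. Math. Soc. 265 (1981).
\bibitem{Tho} I. Thompson, \emph{Maximal $\rC^*$-covers and residual finite-dimensionality}, arXiv:2107.14275.
\end{thebibliography}

\end{document}
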